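\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\poly}{poly}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\rF}{{\rm F}}
\newcommand{\rR}{{\rm R}}
\newcommand{\rC}{{\rm C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Polychromatic colorings of complete graphs with respect to $r$-factors and nearly spanning regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\sH$ of subgraphs of $K_n$, let $\poly_\sH(K_n)$ be the maximum number of colors in an edge-coloring of $K_n$ under which each member of $\sH$ contains every color. We determine this number for the family of $r$-factors, for all $r$ and $n$. It was previously known for $r\le 2$. For $n$ at least a constant multiple of $r+q$, we also determine it for the $r$-regular subgraphs on $n-q$ vertices and, unless $2r-2\le q<3r$, for the connected ones. This proves a conjecture of Goldwasser and Hansen for all such $n$.
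\end{abstract}

\section{Introduction}

Let $\sH$ be a family of subgraphs of a graph $G$. An edge-coloring of $G$ is \emph{$\sH$-polychromatic} if each color it uses appears on each member of $\sH$. The maximum number of colors in such a coloring is the \emph{$\sH$-polychromatic number} $\poly_\sH(G)$, and a coloring attaining it is \emph{optimal}.

\subsection{Background}

Alon, Krech, and Szab\'o~\cite{AKS} studied this parameter for subcubes of a large hypercube, and Offner~\cite{O} found its exact value in that setting. Axenovich \emph{et al.}~\cite{A} considered spanning subgraphs of $K_n$. They proved that the polychromatic number is $\floor{\log_2 n}$ for $1$-factors, and they found it to within an additive constant for $2$-factors and Hamiltonian cycles.

Goldwasser and Hansen~\cite{GH} showed that the last two values are $\floor{\log_2 2(n+1)}$ and $\floor{\log_2\frac{8(n-1)}3}$. They also treated matchings and cycles on exactly $n-q$ vertices, and $2$-regular subgraphs on at least $n-q$ vertices. For $r$-regular subgraphs on $n-q$ vertices with $q\le 2r-3$, and for the connected ones, they proposed colorings that start from a small ``seed'' and continue with classes of doubling size, and they conjectured that such colorings are optimal. We know of no earlier exact result for $r\ge3$.

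\subsection{Main Results}

Let $\rF_r$ be the family of $r$-factors of $K_n$. Let $\rR(r,q)$ be the family of $r$-regular subgraphs of $K_n$ with exactly $n-q$ vertices, and let $\rC(r,q)$ consist of its connected members.

\begin{theorem}\label{thm:factor}
If $1\le r<n$ and $rn$ is even, then
\[
\poly_{\rF_r}(K_n)=
\begin{cases}
\floor{\binom n2/(n-r)} & \text{if } n<2r,\\[3pt]
2r-1+\floor{\log_2\frac{n+1}{2r}} & \text{if } n\ge 2r.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:general}
Let $r\ge1$, $q\ge0$, and $n\ge 2^{20}(r+q)$, with $r(n-q)$ even. Put $p=1+\floor{\frac{2r-2}{q+1}}$ and $z=p(q+1)$. Then
\[
\poly_{\rR(r,q)}(K_n)=p+\floor{\log_2\frac{n+q+1}{z+q+1}}.
\]
Moreover, if $r\ge3$ and either $q\le 2r-3$ or $q\ge 3r$, then
\[
\poly_{\rC(r,q)}(K_n)=p+\floor{\log_2\frac{n+q-1}{z+q}}.
\]
\end{theorem}

The family $\rC(2,q)$ consists of cycles and is settled in~\cite{GH}. Thus the conjecture holds for both families and all $q\le2r-3$ once $n\ge2^{20}(r+q)$. Some lower bound on $n$ that is linear in $r+q$ is necessary; see Section~\ref{sec:closing}.

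The proofs in~\cite{A,GH} recolor an optimal coloring until it is almost ordered. We instead find, for each color, a set of vertices at which that color dominates, and we count the edges between these sets.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:con} describes the colorings that give the lower bounds. The upper bounds are proved in Sections~\ref{sec:T1} and~\ref{sec:T2}.

\section{Definitions}\label{sec:def}

We write $e(X,Y)$ for the number of edges between disjoint vertex sets $X$ and $Y$. Given an edge-coloring of $K_n$ and a color $c$, let $G_c$ be the spanning subgraph formed by the edges \emph{not} colored $c$. The coloring is $\sH$-polychromatic exactly when no $G_c$ contains a member of $\sH$. Merging two colors preserves this property.

We shall assign vertex sets to colors. If $A$ is assigned to $c$, an edge is \emph{foreign} to $A$ if it has exactly one end in $A$ and is not colored $c$. An edge joining disjoint sets assigned to different colors is foreign to at least one of them.

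Put $\eps=0$ for the family $\rR(r,q)$ and $\eps=1$ for $\rC(r,q)$. With $p$ and $z$ as in Theorem~\ref{thm:general}, let
\[
h=q+1,\qquad g=h-\eps,\qquad \rho=2r-2-(p-1)h,\qquad B=z+g.
\]
Then $0\le\rho\le q$ and $z=2r-2+h-\rho\ge 2r-1$. We have $p\ge2$ exactly when $q\le2r-3$. In that case $\rho\le r-2$, because $\rho<h$ and $\rho\le 2r-2-h$. Both formulas in Theorem~\ref{thm:general} read
\[
k^*=p+\floor{\log_2\frac{n+g-\eps}{B}}.
\]
For $\rF_r=\rR(r,0)$ we have $p=z=2r-1$ and $B=2r$, so $k^*$ is also the second formula in Theorem~\ref{thm:factor}.

We use three classical results about a graph $\Gamma$ on $N$ vertices.
\begin{itemize}
\item (Tutte~\cite{Tu}) Let $\ell N$ be even. For disjoint $S,T\subseteq V(\Gamma)$, let $o(S,T)$ count the components $K$ of $\Gamma-S-T$ with $\ell|K|+e(K,T)$ odd, and let
\[
\tau(S,T)=\ell|S|-\ell|T|+\sum_{v\in T}\deg_{\Gamma-S}(v)-o(S,T).
\]
Then $\tau$ is always even, and $\Gamma$ has an $\ell$-factor if and only if $\tau$ is never negative.
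\item (P\'osa~\cite{P}) If $N\ge 3$ and the degrees $d_1\le\dots\le d_N$ satisfy $d_t>t$ for all $t<N/2$, then $\Gamma$ is Hamiltonian.
\item (Bondy and Chv\'atal~\cite{BC}) The \emph{closure} of $\Gamma$, obtained by repeatedly joining nonadjacent vertices with degree sum at least $N$, is Hamiltonian if and only if $\Gamma$ is.
\end{itemize}

\section{Constructions of Polychromatic Colorings}\label{sec:con}

\subsection{The Seeded Coloring}

This coloring is due to Goldwasser and Hansen~\cite{GH}, and extends those of~\cite{A}. Suppose $k^*\ge p$. Take disjoint classes $V_1,\dots,V_{k^*}$, with $|V_i|=h$ for $i\le p$ and $|V_i|=2^{i-p-1}B$ for $i>p$. They contain $2^{k^*-p}B-g\le n-\eps$ vertices in all. The remaining vertices form a last class, whose inner edges get color $1$.

Edges inside $V_i$ get color $i$. The complete $p$-partite graph on $V_1,\dots,V_p$ is regular of degree $(p-1)h\le 2r-2$, so it has an orientation with all in-degrees at most $r-1$. Give each of its edges the index of the class of its tail. Every other edge gets the index of the earlier of its two classes.

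Let $H$ be a member of the family. For $i\le p$, it contains a vertex of $V_i$, and that vertex lies on at most $r-1$ edges not colored $i$. So $H$ has color $i$. For $i>p$, let $U$ be the union of the earlier classes and $m=|U|$. Then $|V_i|=m+g$, so $H$ has at least $m+1-\eps$ vertices in $V_i$. If $H$ avoids color $i$, all their neighbors in $H$ lie in $U$. By regularity, $\eps=1$, and $U$ together with $m$ vertices of $V_i$ forms a union of components of $H$. But then $H$ is connected and has $n-q\ge 2m+1$ vertices, a contradiction. Hence this $k^*$-coloring is polychromatic.

\subsection{The Star Coloring for $n<2r$}

A star with $n-r$ edges meets every $r$-factor. It therefore suffices to find $k=\floor{\binom n2/(n-r)}$ edge-disjoint such stars, give each its own color, and give the other edges color $1$. Such packings are well known (compare~\cite{Ta}); here is a short proof. Write $k=\sum_v k_v$ with integers $k_v$ that differ by at most one. For every set $X$ of $x$ vertices,
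\[
(n-r)\sum_{v\in X}k_v\le (n-r)\left(\frac{xk}{n}+\frac{x(n-x)}{n}\right)\le\frac{x(n-1)}2+\frac{x(n-x)}2,
\]
and the right side is the number of edges meeting $X$. By Hall's theorem, each $v$ can be given $(n-r)k_v$ incident edges, with no edge given twice. Split these into $k_v$ stars.

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:T1}

Lemma~\ref{lem:barrier} below extracts a set of low-degree vertices from a graph without a regular factor. Lemma~\ref{lem:count} shows that such sets, taken for different colors, must grow geometrically. Both are stated in the generality needed for Section~\ref{sec:T2}. The choice of a maximal Tutte pair in the first proof is standard; see~\cite{KW}.

\begin{lem}\label{lem:barrier}
Let $\ell\ge1$, and let $\Gamma$ be a graph on $N$ vertices with $\ell N$ even, $\delta(\Gamma)\ge\ell$, and no $\ell$-factor. Then $V(\Gamma)$ has a partition $S,T,W$, with $s=|S|$ and $t=|T|\ge\ell+1$, such that:
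\begin{enumerate}[label=(\alph*)]
\item $\ell s+e(T,W)<\ell t$, and each vertex of $T\cup W$ lies on fewer than $\ell$ edges between $T$ and $W$;
\item $\sum_{v\in T}\deg(v)\le t(t-1)+\ell-1$;
\item $\deg(v)<\min\{t,N/2\}+\ell-1$ for all $v\in T$;
\item the complement of $\Gamma$ has at least $\frac12\bigl(\ell(N-\ell-1)+(t-\ell)(t-\ell-1)+1\bigr)$ edges;
\item if $t<2\ell$ and some vertex of $W$ has fewer than $\ell$ non-neighbors in $T$, then some vertex of $T$ has degree at most $s+\ell(t-s)/t$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a partition $S,T_0,K_1,\dots,K_\omega$ of $V(\Gamma)$, with $\omega\ge1$, a \emph{barrier} if the following hold. No edge joins two different parts $K_i$. If $\omega\ge2$, every $K_i$ has at least two vertices. Every vertex of every $K_i$ has fewer than $\ell$ neighbors in $T_0$. Finally, with $t_0=|T_0|$,
\begin{equation}\label{eq:bar}
\ell s+f\le \ell t_0+\omega-2,\qquad\text{where } f=\sum_{v\in T_0}\deg_{\Gamma-S}(v).
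\end{equation}

To see that a barrier exists, take a pair with $\tau(S,T_0)\le-2$ and $S\cup T_0$ maximal. Adding a further vertex $v$ to $S$ or to $T_0$ makes $\tau$ nonnegative and lowers $o$ by at most one. Hence $e(v,T_0)\le\ell-1$ and $\deg_{\Gamma-S}(v)\ge\ell+1$. So the components of $\Gamma-S-T_0$ can serve as the parts, with one empty part if there are none.

Choose a barrier with $t_0$ minimum. For $v\in T_0$, let $\nu(v)$ be the number of parts containing a neighbor of $v$, or $1$ if there are none. If $v$ had $\ell$ neighbors in $T_0$, moving it to $S$ would give a barrier. Otherwise, if $\deg_{\Gamma-S}(v)\ge\ell-1+\nu(v)$, merging $v$ with these parts (or with any one part) would give a barrier. Therefore
\begin{equation}\label{eq:row}
\deg_{\Gamma-S}(v)\le\ell-2+\nu(v)\qquad(v\in T_0).
\end{equation}
Order the parts so that the sizes $k_i=|K_i|$ are nondecreasing. Put $W=K_\omega$, $K'=\bigcup_{i<\omega}K_i$, $k'=|K'|$, and $T=T_0\cup K'$. Then $k'\ge2(\omega-1)$, and \eqref{eq:bar} becomes
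\begin{equation}\label{eq:gap}
\ell(t-s)\ge \ell k'+f-\omega+2 .
\end{equation}
Since $e(T,W)\le f$, part (a) follows from \eqref{eq:row}, \eqref{eq:gap}, and the definition of a barrier. In particular $s<t$.

Suppose $t\le\ell$. If $\omega=1$, the degrees in $T$ sum to less than $ts+\ell(t-s)\le \ell t$, which is impossible. If $\omega\ge2$, then $f\ge t_0(\ell-s)$ and \eqref{eq:bar} give $s(\ell-t_0)\le\omega-2$. As $\ell-t_0\ge k'>\omega-2$, we get $s=0$. Then the vertices of $K_1$ have degree less than $t\le\ell$, again impossible. So $t\ge\ell+1$.

For (d), count ordered nonadjacent pairs. At least $|W|k'$ of them start in $W$, and at least
\[
t(N-1-s)-f-e(T_0,K')-\sum_{i<\omega}k_i(k_i-1)
\]
start in $T$. The last sum is at most $|W|k'$. Also $f+e(T_0,K')\le f+(\ell-1)k'\le\ell(t-s)-1$ by \eqref{eq:gap}. So there are at least $t(N-1-\ell)-s(t-\ell)+1$ such pairs, and $s\le N-t$ gives (d).

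If $\omega=1$, the degrees in $T$ are at most $s+\ell-1$ and sum to at most $ts+\ell(t-s)-1$. Since $s<t$ and $s+t\le N$, this gives (b), (c), and (e). Assume from now on that $\omega\ge2$.

For (b), let $x=\sum_{i<\omega}(k_i-1)=k'-\omega+1$. By \eqref{eq:gap} and $t\ge\ell$,
\[
t(t-s-1)\ge tx+(\omega-2)(\ell-1)+f.
\]
For $i<\omega$, the degrees of the vertices of $K_i$ in $\Gamma-S$ sum to at most
\[
k_i(k_i-1)+k_i\min\{t_0,\ell-1\}\le t(k_i-1)+\ell-1.
\]
So the degrees in $T$ sum to at most $ts+f+tx+(\omega-1)(\ell-1)\le t(t-1)+\ell-1$.

For (c), note that \eqref{eq:gap} gives $t-s\ge k'+\min\{0,f-\omega+2\}$, and that $N-2s=t-s+|W|$. For $i<\omega$ we obtain $t-s\ge k_i$, so $s+k_i\le\min\{t,N/2\}$. The vertices of $K_i$ have degree at most $s+k_i+\ell-2$, so they satisfy (c). For $v\in T_0$ we have $\nu(v)\le\min\{\omega,f+1\}$, so
\[
t-s\ge\min\{2\omega-2,\omega+f\}\ge\max\{\nu(v),2\nu(v)-2\}.
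\]
Hence $s+\nu(v)\le\min\{t,N/2\}$, and \eqref{eq:row} gives (c).

In (e), the given vertex has no neighbor in $K'$, so $k'\le\ell-1$ and $t_0>0$. By \eqref{eq:bar}, the average degree in $T_0$ is at most $s+\ell-(\ell s-\omega+2)/t_0$. If $s\ge1$, then $\ell sk'\ge t(\omega-2)$, so this is at most $s+\ell-\ell s/t$, as required. If $s=0$, the minimum degree condition in $K_1$ gives $t_0\ge\ell+1-k_1\ge2+k'-k_1>\omega-2$. The average is then below $\ell+1$, so some vertex of $T_0$ has degree at most $\ell$.
\end{proof}

\begin{lem}\label{lem:count}
In an edge-colored $K_n$, let $Z_1,\dots,Z_{p'},A_1,\dots,A_J$ be disjoint sets assigned to distinct colors. Suppose that each $Z_i$ has size $h$ and at most $h(r-1)$ foreign edges. Suppose that $A_i$ has size $a_i$ and $\alpha_ia_i$ foreign edges, where $1\le a_1\le\dots\le a_J$. Put
\[
Z=\bigcup_i Z_i,\quad z'=p'h,\quad d=p-p',\quad \sigma=\tfrac12z'(\rho+dh),\quad m_j=z'+a_1+\dots+a_j .
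\]
Then $d\ge0$ and $0\le\sigma\le z'(r-1)$. At most $\sigma$ edges leaving $Z$ are foreign to some $Z_i$, and
\[
\sum_{i=1}^j(\alpha_i-m_{i-1})\ge-\sigma/a_1\qquad(1\le j\le J).
\]
\end{lem}

\begin{proof}
We have $\sigma=z'(r-1)-\binom{p'}2h^2$. Each of the $\binom{p'}2h^2$ edges between different sets $Z_i$ is foreign to one of them. This gives the bound on edges leaving $Z$, as well as $\sigma\ge0$ and hence $d\ge0$. Including $A_1,\dots,A_j$ in the same count shows that
\[
Y_j=\sigma+\sum_{i\le j}a_i(\alpha_i-m_{i-1})\ge0 .
\]
Summation by parts now gives
\[
\sum_{i\le j}\frac{Y_i-Y_{i-1}}{a_i}=\frac{Y_j}{a_j}+\sum_{1\le i<j}Y_i\left(\frac1{a_i}-\frac1{a_{i+1}}\right)-\frac{\sigma}{a_1}\ge-\frac\sigma{a_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
The cases $r\le2$ are in~\cite{A,GH}, so let $r\ge3$. Consider an $\rF_r$-polychromatic coloring. Call $c$ a \emph{seed color} if $\delta(G_c)<r$, and assign to it one vertex of degree less than $r$ in $G_c$. To each other color $c$, assign the set $T_c$ from the partition $S_c,T_c,W_c$ that Lemma~\ref{lem:barrier} gives for $G_c$ with $\ell=r$. Write $t_c=|T_c|$.

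By Lemma~\ref{lem:barrier}(d), a non-seed color has more than $r(n-r-1)/2$ edges. So every color has at least $n-r$ edges, which settles the case $n<2r$.

Let $n\ge2r$, and suppose that there are $k^*+1=2r-1+u$ colors. Then $u\ge1$ and
\begin{equation}\label{eq:nsmall}
n+2\le 2r\cdot2^u .
\end{equation}
The vertices assigned to the seed colors are distinct, since $2(n-r)>n-1$. Let $Z$ be the set of these vertices. By Lemma~\ref{lem:count} with $h=1$, we have $|Z|=2r-1-d$ with $d\ge0$. There are $u+d$ non-seed colors.

\medskip\noindent\emph{Case 1: $d=0$.}
The vertices of $Z$ have at most $(2r-1)(r-1)=\binom{|Z|}2$ foreign edges in total. The edges inside $Z$ account for all of these, so every edge meeting $Z$ has a seed color. By Lemma~\ref{lem:barrier}(c), each $T_c$ avoids $Z$. A vertex in $T_b\cap T_c$ would have degree sum at least $(n-1)+(2r-1)$ in $G_b$ and $G_c$, also contrary to (c). So the assigned sets are disjoint.

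Number the non-seed colors so that $t_1\le\dots\le t_u$, and let $U=Z\cup T_1\cup\dots\cup T_{j-1}$. By Lemma~\ref{lem:barrier}(a), a vertex of $T_i$ with $i<j$ lies on at most $t_i+r-2$ foreign edges, and $2r-1$ of them go to $Z$. Hence every vertex of $U$ has at least $r$ neighbors in $T_j$ in the graph $G_j$. By (a) again, $U\subseteq S_j$ and $t_j\ge|U|+1$. Thus $|U|+1$ at least doubles at each step, and $n+1\ge2r\cdot2^u$. This contradicts \eqref{eq:nsmall}.

\medskip\noindent\emph{Case 2: $d\ge1$ and $u=1$.}
At least two of the $2r$ colors are non-seed, so
\[
\binom n2\ge(2r-2)(n-r)+r(n-r-1)+1=(2r-1)(n-r)+(r-1)(n-r-1).
\]
Let $x=n-2r+1$, so that $1\le x\le2r-1$. Then $\binom n2=(2r-1)(n-r)+\binom x2$ and $\binom x2\le(r-1)x<(r-1)(n-r-1)$, a contradiction.

\medskip\noindent\emph{Case 3: $d\ge1$ and $u\ge2$.}
Now $n\ge4r-1\ge11$. Call a non-seed color \emph{small} if $t_c<(n-1)/6$, and \emph{large} otherwise. By Lemma~\ref{lem:barrier}(b), a non-seed color with $t_c=t$ has at least
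\[
t(n-1)-t(t-1)-(r-1)-\binom t2=t\left(n-\frac{3t-1}2\right)-(r-1)
\]
edges. So a small color has at least $t(3n-1)/4$ edges. A seed color has at least $n-r\ge(3n-1)/4$ edges. A large color has at least $(n^2-1)/8-(r-1)$ edges: for $t\le(n+1)/2$ this follows from the concavity of the displayed bound, and for larger $t$ from Lemma~\ref{lem:barrier}(d).

Let $b$ be the number of large colors. Four large colors would leave fewer than $4r$ edges for at least three further colors, each with at least $n-r\ge 3r-1$ edges. So $b\le3$, and there are $J=u+d-b\ge d-1$ small colors.

If $c$ is seed or small, the vertices assigned to it have degree below $(n-1)/2$ in $G_c$, by Lemma~\ref{lem:barrier}(c). So these sets are disjoint, and Lemma~\ref{lem:count} applies to them with $r+1\le a_i$ and $\alpha_i<a_i$. We claim that
\begin{equation}\label{eq:mJ}
m_J\ge2r-2\qquad\text{and}\qquad m_J\ge\tfrac{8r}3\,2^{J-d}.
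\end{equation}
The first bound holds because $m_J\ge m_0+J$, and it implies the second if $J=d-1$. For $d\le j\le J$, Lemma~\ref{lem:count} gives
\[
m_j\ge\Omega+\sum_{i=d}^{j-1}m_i,\qquad\text{where }\Omega=m_0+\sum_{i=0}^{d-1}m_i-\floor{\sigma/a_1}.
\]
Hence $m_J\ge2^{J-d}\Omega$. If $d=1$, then $\sigma=r-1<a_1$ and $\Omega=4r-4$. If $d\ge2$, we use $\sigma/a_1\le m_0$. This gives $\Omega\ge m_0+m_1\ge5r-5$ for $d=2$, and $\Omega\ge m_1+m_2\ge3r+3$ for $d\ge3$. In each case $\Omega\ge8r/3$, proving \eqref{eq:mJ}.

By \eqref{eq:nsmall} and \eqref{eq:mJ}, we have $m_J\ge\frac43(n+2)2^{-b}\ge(4-b)(n+2)/6$ and $b(r-1)\le3m_J/2$. Counting all edges,
\begin{align*}
\binom n2&\ge m_J\frac{3n-7}4+b\,\frac{n^2-1}8\\
&\ge(4-b)\frac{3n^2-n-14}{24}+b\,\frac{3n^2-3}{24}\ge\frac{3n^2-n-14}6 .
\end{align*}
This is false for $n>7$. The upper bound is proved, and Section~\ref{sec:con} gives the lower bound.
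\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:T2}

We again assign a set to each color, now after deleting $q$ suitable vertices. For the connected family we first remove a Hamiltonian cycle, as is usual in the study of connected factors (see, e.g.,~\cite{WZ}). Lemma~\ref{lem:sep} shows that the total size of the sets doubles whenever a set is appreciably larger than the previous one. Lemma~\ref{lem:count} handles consecutive sets of nearly equal size.

Throughout, assume the hypotheses of the theorem and fix a polychromatic coloring. Put $N=n-q$, $L=r+q$, and $\ell=r-2\eps\ge1$.

For a color $c$, choose a set $Q$ of $q$ vertices so that $G=G_c-Q$ has as many edges as possible. Exchanging $u\in Q$ with $v\notin Q$ shows that
\begin{equation}\label{eq:Q}
u\text{ has at most }\deg_G(v)\text{ neighbors outside }Q\cup\{v\}\text{ in }G_c .
\end{equation}
We define a set $T\subseteq V(G)$, of size $t$, in one of three ways.
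\begin{itemize}
\item If $\delta(G)<r$, then $c$ is a \emph{seed color}, and $T$ consists of one vertex of degree less than $r$.
\item If $\delta(G)\ge r$, $\eps=1$, and $G$ is not Hamiltonian, then $c$ has \emph{type H}. Let $d_1\le\dots\le d_N$ be the degrees in the closure of $G$. By the theorems of P\'osa and Bondy--Chv\'atal, there is a least $t$ with $d_t\le t$, and $r\le t<N/2$. Minimality gives $d_t=t$. Let $T$ consist of $t$ vertices of smallest degree in the closure.
\item Otherwise $c$ has \emph{type F}. Let $\Gamma=G$ if $\eps=0$, and let $\Gamma$ be $G$ minus the edges of a Hamiltonian cycle if $\eps=1$. Then $\delta(\Gamma)\ge\ell$ and $\Gamma$ has no $\ell$-factor. Take $S,T,W$ from Lemma~\ref{lem:barrier}.
\end{itemize}
Assign to $c$ the set $A=Q\cup T$. A subscript will indicate the color when necessary.

\begin{lem}\label{lem:core}
Every vertex of $A$ has degree at most $\min\{t,n/2\}+L-1$ in $G_c$. For a seed color, $|A|=h$ and each vertex of $A$ lies on at most $r-1$ foreign edges. For any other color, $|A|\ge\ell+h$, and the number of foreign edges at a vertex of $A$ is
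\begin{enumerate}[label=(\alph*)]
\item at most $t+r-2$;
\item at most $t-1+2\eps$, if the vertex is in $Q$ or $c$ has type H;
\item at most $t-1+2\eps+(\ell-1)/|A|$ on average.
\end{enumerate}
\end{lem}

\begin{proof}
For vertices of $T$, the bounds follow from the definitions and Lemma~\ref{lem:barrier}(a)--(c), since degrees in $G$ and $\Gamma$ differ by $2\eps$. For vertices of $Q$, apply \eqref{eq:Q} to a vertex $v\in T$ of least degree in $G$. For a non-seed color this degree is at most $t-1+2\eps$, by Lemma~\ref{lem:barrier}(b) in type F and by definition in type H.
\end{proof}

\begin{lem}\label{lem:sep}
Let $c$ be a non-seed color, and let $U$ be a set disjoint from $A$. Suppose that each vertex of $U$ has degree at least $n/2+q$ in $G_c$ and lies on at most $D$ edges of color $c$ leaving $U$. If $c$ has type F and $t\ge D+r$, then $U\subseteq S$ and $t\ge|U|+1$. If $c$ has type H and $t>D$, then $t\ge|U|$.
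\end{lem}

\begin{proof}
In type F, each vertex of $U$ has at least $t-D-2\eps\ge\ell$ neighbors in $T$ in $\Gamma$, so Lemma~\ref{lem:barrier}(a) applies. In type H, the set $U$ is a clique in the closure of $G$. Its vertices therefore have degree at least $N-1-D\ge N-t$ in the closure, and so are all adjacent there to a vertex of $T$ of degree exactly $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bounds come from the seeded coloring. Suppose that our coloring has $k=k^*+1$ colors. Since $B\le2L-\eps$, we have $k\ge p+20$. Call a color \emph{big} if $t>n/2-2L$.

\begin{claim}\label{cl:disjoint}
At most one color is big, and the sets $A_c$ are pairwise disjoint.
\end{claim}

\begin{proof}
Suppose $v\in A_b\cap A_c$. The degrees of $v$ in $G_b$ and $G_c$ sum to $n-1$ plus the number of edges at $v$ colored neither $b$ nor $c$. By Lemma~\ref{lem:core}, there are fewer than $2L$ such edges, and both $b$ and $c$ are big. So it suffices to prove the first assertion.

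No vertex lies in three of the sets, since it has at least $n/2-L$ edges of each corresponding color. Hence at most four colors are big. The sets of the seed colors are disjoint, so there are at most $p$ seed colors by Lemma~\ref{lem:count}. This leaves at least $16$ colors that are neither seed nor big. Let their sets have sizes $a_1\le a_2\le\cdots$, with sum $m$. Then $m\ge11a_6$ and $a_1\ge\ell+h\ge2L/3$.

If $b$ and $c$ are both big, then $|A_b\cap A_c|>m-4L$. Let $U$ be the union of the six smallest of the sets just listed, so $|U|\ge4L$. Each vertex of $A_b\cap A_c$ sends at least $|U|/2$ edges colored $b$ or $c$ to $U$, while each vertex of $U$ lies on at most $a_6+L$ foreign edges. Thus $|A_b\cap A_c|\le2a_6+2L$. This gives $m<2a_6+6L\le11a_6$, a contradiction.
\end{proof}

Let $Z_1,\dots,Z_{p'}$ be the sets of the seed colors. Number the other colors $1,\dots,J$ so that $t_1\le\dots\le t_J$, and adopt the notation of Lemma~\ref{lem:count}. Note that $J-d=k-p\ge20$. Put
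\[
U_j=Z\cup A_1\cup\dots\cup A_j,\qquad M_j=|U_j|+g=m_j+g .
\]
No color that contributes to $U_{j-1}$ is big. So by Lemma~\ref{lem:core}, each vertex of $U_{j-1}$ lies on at least $n/2+L$ edges of its own color. Hence $Z$ and $U_{j-1}$ meet the degree condition of Lemma~\ref{lem:sep} for color $j$.

\begin{claim}\label{cl:first}
If $d=0$, then every non-seed color has $|A|\ge B$, and $Z\subseteq S$ if it has type F.
\end{claim}

\begin{proof}
Lemma~\ref{lem:sep}, with $U=Z$ and $D=r-1$, proves this unless the color $c$ has type F and $t\le2r-2$. Suppose that is so; then $r\ge3$. At most $\sigma=z\rho/2$ edges between $A$ and $Z$ have color $c$, and we shall find more.

Put $y=z-s$, so $0<y\le|Z\cap W|$. Each vertex of $Z\cap W$ has at least $t-r+1-2\eps$ neighbors in $T$ in $\Gamma$. Lemma~\ref{lem:barrier}(a) gives $y(t-r+1-2\eps)<\ell(t-s)$, that is, $\ell(z-t)<y(2r-1-t)$. Since $z\ge2r-1>t$, it follows that $y>\ell$.

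Let $\mu$ be the number of edges of color $c$ between $T$ and $Z$. We show that
\begin{equation}\label{eq:mu}
\mu>\ell(z-r).
\end{equation}
If $t\ge r$, then
\[
\mu\ge(t-2\eps)y-e_\Gamma(T,W)>y(t-r)+\ell(z-t)\ge\ell(z-r).
\]
Otherwise $\eps=1$ and $t=r-1$. By Lemma~\ref{lem:barrier}(b), the degrees of the vertices of $T$ in $G$ then sum to at most $tr+r-3$. So $\mu\ge(r-1)(z-r)-r+3>\ell(z-r)$.

Suppose $p\ge2$, so $\rho\le r-2$. If $z\ge2r$, then $(r-2)(z-r)\ge z\rho/2$. If $z=2r-1$, then $p\ge3$ and $\rho\le z/3-1=2(r-2)/3$, and the same inequality holds. Either way, \eqref{eq:mu} gives $\mu>\sigma$.

Suppose $p=1$, so $z=q+1$ and $\sigma=z(r-1)$. If $\eps=1$, then $q\ge3r$. By Lemma~\ref{lem:core}(b), each vertex of $Q$ sends at least $z-2r+1>r$ edges of color $c$ to $Z$, and $qr>\sigma$. If $\eps=0$, then Lemma~\ref{lem:barrier}(e) applies, because $Z\cap W\neq\emptyset$. By \eqref{eq:Q}, each vertex of $Q$ sends at least
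\[
z-s-\frac{r(t-s)}t=\frac{y(t-r)+r(z-t)}t\ge\frac{r(z-r)}t
\]
edges of color $c$ to $Z$. As $q\ge t$, these and \eqref{eq:mu} give more than $2r(z-r)\ge z(r-1)$ edges, a contradiction.
\end{proof}

Put $\eta=\eps+(\ell-1)/a_1$ and $\lambda_j=\floor{\sigma/a_1+j\eta}$. Lemma~\ref{lem:core}(c) gives $\alpha_i-m_{i-1}\le a_i-M_{i-1}+\eta$. So Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:sum}
M_j\ge M_0+\sum_{i=0}^{j-1}M_i-\lambda_j .
\end{equation}

For $j\ge2$, let $D_j$ be the largest number of edges of color $j$ leaving $U_{j-1}$ at a single vertex of $U_{j-1}$. Call $j$ \emph{distant} if $t_j\ge D_j+r$, and \emph{close} otherwise. If $j$ is distant, Lemma~\ref{lem:sep} gives $a_j\ge M_{j-1}$, so $M_j\ge2M_{j-1}$.

By Lemma~\ref{lem:core}, we always have $D_j\le t_{j-1}+r-2$. If $d=0$, then even $D_j\le t_{j-1}-1+2\eps$. Indeed, by Lemma~\ref{lem:core}(b) we need only check the vertices of $T_i$ for a color $i<j$ of type F. Since $Z\subseteq S_i$, at most $t_i+r-2-z$ foreign edges at such a vertex end outside $Z$. Consequently, if $j$ is close, then $a_j\le a_{j-1}+\gamma$, where
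\[
\gamma=r-2+2\eps\ \text{ if } d=0,\qquad \gamma=2r-3\ \text{ if } d\ge1 .
\]
Thus $M_j\ge M_{j-2}+2a_j-\gamma$. Since $a_j=M_j-M_{j-1}$, inequality \eqref{eq:sum} shows that for close $j$,
\begin{equation}\label{eq:close}
M_j\ge M_{j-2}-\gamma+2\Bigl(M_0+\sum_{i=0}^{j-2}M_i-\lambda_j\Bigr).
\end{equation}

\begin{claim}\label{cl:double}
For $d\le j\le J$, the integer $E_j=M_j-2^{j-d}B$ is nonnegative. If $J$ is close, then $E_J>0$.
\end{claim}

\begin{proof}
We use induction on $j$. The step is immediate when $j$ is distant.

\medskip\noindent\emph{Case 1: $d=0$.}
Here $M_0=B$, and $a_1\ge B$ by Claim~\ref{cl:first}. So $E_0,E_1\ge0$. If $\rho=0$, then $\sigma=0$, so each vertex of each $A_i$ has $z$ foreign edges to $Z$. Then $D_j\le\max\{0,t_{j-1}+r-2-z\}\le t_j-r$, and no $j$ is close.

So assume $q\ge\rho\ge1$, which implies $B\ge2r\ge4$. Then $2\sigma/a_1<\rho$ and $2\eta<3$. For close $j$, inequality \eqref{eq:close} gives
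\[
E_j>2^{j-2}B-\gamma-\rho-2j\eta .
\]
The right side grows by at least $1$ when $j$ grows by $1$. It is therefore enough to show that it is at least $-1$ for $j=2$. If $\eps=0$, this follows from $B\ge2r+\rho$ and $4\eta<2$. If $\eps=1$, then $B=2r-1+2q-\rho$ and $4\eta\le6-6/r$, so the value for $j=2$ is at least
\[
r-7+\frac6r+2(q-\rho).
\]
This exceeds $-1$ if $q>\rho$ or $r\ge5$. If $q=\rho$, then $q<3r$, so $p\ge2$. In that case $2r-1=ph$ is composite, and $r\ge5$.

\medskip\noindent\emph{Case 2: $d\ge1$.}
We have $B=M_0+dh$ and $a_i\ge\ell+h$, so $E_d\ge d\ell$. Also $\sigma/a_1\le z'$ and $2\eta\le\ell+1$. Put
\[
\Theta=M_0+\sum_{i=0}^dM_i-2B-\frac\sigma{a_1}-(d+1)\eta .
\]
Then $E_{d+1}\ge\Theta$ by \eqref{eq:sum}. From $M_i\ge M_0+i(\ell+h)$ we obtain
\[
\Theta\ge d(z'+\ell-\eps)+\binom d2(\ell+h)-\frac\sigma{a_1}-(d+1)\eta .
\]
If $\eps=0$, then $\eta<1$, so $\Theta>-1$. If $\eps=1$, then $\eta\le1+(r-3)/2$, so
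\[
\Theta\ge dz'-\frac\sigma{a_1}+\binom d2(q+2)-(d+1).
\]
This is positive for $d\ge3$. For $d=2$ it is at least $z'+q-1\ge0$, since $z'+2h=z\ge5$. For $d=1$ and $p\ge2$, we have $\rho+h\le r-1+q\le a_1$, so $\sigma/a_1\le z'/2$. Then $\Theta\ge z'/2-2>-1$, since $z'\ge z/2\ge5/2$. In all these cases $\Theta>-1$, and so $E_{d+1}\ge0$.

There remains the exceptional case $\eps=p=d=1$, where $q\ge3r$. Here $\Theta\ge-2$, $M_0=q$, $B=2q+1$, and $\lambda_2=2$. If $j=2$ is close, then \eqref{eq:close} gives $M_2\ge5q-2r-1\ge2B$. So $E_{d+1}\ge0$ in this case too.

Now let $j\ge d+2$ be close. By \eqref{eq:close} and induction,
\begin{equation}\label{eq:E}
E_j\ge M_{j-2}-(2r-3)+2\Theta-2(j-d-1)\eta .
\end{equation}
Since $M_{j-2}\ge B+\ell+(j-d-2)(\ell+1)$ and $2\eta\le\ell+1$, this gives $E_j\ge B-2r+2+2\Theta$. The right side exceeds $-1$: in the exceptional case because $B>6r$, and otherwise because $B\ge2r-1$ and $\Theta>-1$. Finally, for $j=J$, the right side of \eqref{eq:E} is positive, as $M_{J-2}\ge2^{J-d-2}B$, $J-d\ge20$, and $\eta<2$.
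\end{proof}

By Claims~\ref{cl:disjoint} and~\ref{cl:double}, we have $n+g\ge M_J\ge2^{k-p}B$. On the other hand, $k>k^*$ means that $n+g-\eps<2^{k-p}B$. So $\eps=1$, $n=m_J$, and $E_J=0$. Then $J$ is distant and $a_J=M_{J-1}$, that is, $t_J=m_{J-1}$. By Lemma~\ref{lem:sep}, color $J$ has type H. But $N=m_{J-1}+t_J=2t_J$, whereas type H requires $t_J<N/2$. This contradiction proves the theorem.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

For the connected family, the upper bound uses only those members that contain a cycle of length $n-q$. So the second formula of Theorem~\ref{thm:general} holds for this smaller family as well.

The constant $2^{20}$ has not been optimized, but the formulas do fail for small $n$ when $q>0$. Take $r\ge2$, $q=r-1$, and $n=2r$, so that $p=2$ and $z=n$. Both families then consist of the copies of $K_{r+1}$ in $K_{2r}$, and every such copy meets every perfect matching. A $1$-factorization is therefore a polychromatic coloring with $2r-1$ colors, while the seed has only two.

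We have not determined $\poly_{\rC(r,q)}(K_n)$ for $r\ge3$ and $2r-2\le q<3r$, a range that lies outside the conjecture of~\cite{GH}. There the edges lost to the Hamiltonian cycle are too many for our estimates. We also leave open whether the formula for connected $r$-factors holds for every $n\ge2r$.

\end{document}
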